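# Lozenge tilings of hexagons with cut off corners and an hourglass notch: product formulas and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu and Fischer found product formulas for the lozenge tilings of a hexagon with two adjacent corners cut off along zig-zag lines and a symmetric bowtie-shaped notch between them. We replace the bowtie by an hourglass with five independent side-lengths, and let each zig-zag be either plain or weighted by $1/2$. We give a determinant formula for all these regions, and a product formula when the notch and the weights are symmetric and the neck of the hourglass has width $0$ or $1$. Width $0$ is the theorem of Ciucu and Fischer. We then prove that, with the depth of the notch as a free parameter, no other case has a product formula. We also show directly that weighting a zig-zag lowers the depth of the notch on that side by $1/2$, which answers a question of Ciucu and Fischer.

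## 1. Introduction

Ciucu and Krattenthaler [3] studied the lozenge tilings of hexagons with staircases removed from their corners. For two adjacent corners they proved product formulas when the staircases do not interfere. For interfering staircases they were led to a pentagon with a notch, and conjectured two formulas: one for the plain count, and one with weights $1/2$ along both zig-zag boundaries. They observed that weighting only one zig-zag does not seem to give a product.

Ciucu and Fischer [2] proved both conjectures. They attached a triangular gap to the bottom of the notch, turning it into a bowtie, and enumerated the tilings of the resulting regions $D_{x,y,z,m}$ and $D'_{x,y,z,m}$ by Kuo's condensation method [9]. Their weighted formula is the plain one with $x$ replaced by $x-\frac12$, and they asked for a direct reason.

In this paper we extend their theorem to a seven-parameter family of regions, with all four choices of boundary weights, and determine how far the product formula persists. It holds in one new case, that of a neck of width one, and fails in all others. In particular, the observation of [3] about mixed weights becomes a theorem.

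We cut the region along two lines issuing from the notch. One such cut is used in [2, §4] for the case $z=y-1$. The dependence of the resulting pieces on their widths is known from work of Lai [10], Condon [4] and Fulmek [6]. The product formula comes down to a determinant of Krattenthaler [8]. We include short proofs of the forms of these results that we need.

## 2. Statement of the results

Draw the triangular lattice with one family of lines horizontal, and denote its unit steps by E, NE, NW, W, SW, SE. Let $d_1,d_2,z_1,z_2,w,n,p$ be non-negative integers with $z_1,z_2\le w$, and set $y=z_1+n$ and $m=z_2+p$. Let $H$ be the region whose boundary, read clockwise from its western corner, is

$$(\mathrm{NE}\;\mathrm{E})^{y}\;\;\mathrm{SE}^{d_1}\,\mathrm{SW}^{z_1}\,\mathrm{E}^{w}\,\mathrm{NW}^{z_2}\,\mathrm{NE}^{d_2}\;\;(\mathrm{E}\;\mathrm{SE})^{m}\;\;\mathrm{SW}^{d_2+n}\,\mathrm{W}^{y+m+w}\,\mathrm{NW}^{d_1+p}.$$

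The five sides between the two zig-zags form the *notch*. The side of length $w$ is its *base*, and $d_1,d_2$ are its *depths*. If $z_1=z_2=z$, the notch has a *neck* of width $w-z$.

```
    __    __
 __/  \  /  \__
/     /__\     \
\              /
 \____________/
```
*Figure 2.1. The region $H$ for $d_1=d_2=z_1=z_2=n=p=1$ and $w=2$.*

A *bump* is a lozenge position having as two of its sides one of the pairs NE E of the left zig-zag, or one of the pairs E SE of the right one. Each zig-zag is either *plain* (its bumps have weight $1$) or *weighted* (they have weight $1/2$). All other lozenges have weight $1$, and $\operatorname{M}(H)$ is the sum of the weights of the tilings. With $\nu=1$ for the left side and $\nu=2$ for the right side, put

$$\delta_\nu=\begin{cases}2d_\nu&\text{if the zig-zag is plain,}\\ 2d_\nu-1&\text{if it is weighted.}\end{cases}$$

The regions $D_{x,y,z,m}$ and $D'_{x,y,z,m}$ of [2] are the case $z_1=z_2=w=z$, $d_1=d_2=x-y+z$, with both zig-zags plain or both weighted, respectively.

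Write $(\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1)$, and let

$$P_a(\delta)=\prod_{k=1}^{a}\frac{(\delta+k+1)_k}{(k+1)_k}.$$

For even $\delta$ this is Proctor's count [11] of the tilings of a halved hexagon.

**Theorem 2.1.** *Suppose that $z_1=z_2=z$, that $w=z+c$ with $c\in\{0,1\}$, and that $\delta_1=\delta_2=\delta$. Set $T=\delta+3z+c+3$. Then*

$$
\begin{aligned}
\operatorname{M}(H)=P_y(\delta)P_m(\delta)\prod_{i=0}^{n-1}&\frac{(w+i+1)_p\,\bigl(T+3i+3(1-c)p\bigr)}{(i+1)_p\,(\delta+z+i+2)_p}\\
&\times\frac{(T+2i)_i\,(T+3p+3n-3i-2)_i\,(T+2p+2i-1)!}{(T+p+n+2i-1)!}.
\end{aligned}\tag{2.1}
$$

The case $c=0$ counts the regions of Theorems 2.3 and 2.4 of [2]. To our knowledge the case $c=1$ is new when the depth is positive. For the region in Figure 2.1 the formula gives $135$.

To state the converse, define a *family* by fixing $z_1,z_2,w$, the difference $d_1-d_2$, and the type of each zig-zag, while $d_2,n,p$ vary. Call the family *round* if there is a constant $C$ such that, for all its members, every prime factor of the integer $2^{y+m}\operatorname{M}(H)$ is at most $C(d_2+n+p+1)$. Any formula which is a quotient of products of factors of linear size implies roundness.

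**Theorem 2.2.** *A family is round if and only if $z_1=z_2\in\{w,w-1\}$ and $\delta_1=\delta_2$, that is, if and only if it is covered by Theorem 2.1.*

**Remark 1.** The condition $\delta_1=\delta_2$ forces equal depths and zig-zags of the same type. So for no value of $z$ is there a product formula for $D_{x,y,z,m}$ with only one zig-zag weighted. The case $z=0$ is the observation of [3] mentioned above.

The next result explains the shift $x\mapsto x-\frac12$, on each side separately. Its proof uses no enumeration formula.

**Theorem 2.3.** *For fixed $z_1,z_2,w,n,p$ there is a polynomial $F$ such that $\operatorname{M}(H)=F(\delta_1,\delta_2)$ for all $d_1,d_2\ge0$ and all four choices of weights.*

Theorems 2.1 and 2.2 both rest on a formula valid for every $H$. Put $e_\nu=\delta_\nu+z_\nu+2\ge1$. Define upper unitriangular matrices, indexed by $0,1,2,\dots$, by the following entries for $j\ge i$:

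$$
L_{ij}=\frac{(z_1+i+2)_{j-i}}{(e_1+i)_{j-i}}\binom{z_1+i+1}{j-i},\qquad
B_{ij}=\binom{w+j}{j-i},\qquad
\Lambda_{ij}=\frac{(z_2+i+1)_{2j-2i}}{(j-i)!\,(e_2+i)_{j-i}}.
$$

**Theorem 2.4.** *Let $\Phi=LB\Lambda$. Then*

$$\operatorname{M}(H)=P_y(\delta_1)\,P_m(\delta_2)\,\det\bigl(\Phi_{i,p+j}\bigr)_{0\le i,j<n}.\tag{2.2}$$

## 3. A determinant for $\operatorname{M}(H)$

Let $\ell_1$ be the lattice line of direction SW through the left end of the base of the notch, and $\ell_2$ the line of direction SE through its right end. Number the unit segments of $\ell_\nu$ by $s=1,2,\dots$, going down from the lower end of the side of length $d_\nu$. Number the $N=n+p$ rows of $H$ below the base by $0,\dots,N-1$. Row $j$ then contains segment $z_\nu+1+j$ of $\ell_\nu$.

We use the usual encoding of tilings by non-intersecting paths of lozenges. *Left paths* cross unit segments parallel to $\ell_1$ and take steps E and SE. *Right paths* are their mirror images.

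Write $[t^r]f$ for the coefficient of $t^r$ in $f$. For a set $S=\{s_1<\dots<s_y\}$ of positive integers, put

$$R_\delta(S)=\det\left(\binom{\delta/2+k}{2k-s_j}\right)_{1\le k,j\le y}.$$

This is a polynomial in $\delta$.

**Lemma 3.1.** *The weighted count of the families of non-intersecting left paths from the $y$ NE steps of the left zig-zag to the segments of $\ell_1$ indexed by $S$ is $R_{\delta_1}(S)$.*

*Proof.* Write $d=d_1$. A path from the $k$-th NE step, counted from the notch, to segment $s$ has $d+k$ steps, of which $2k-s$ are E steps. It contains a bump exactly when its first step is E. So the weighted number of such paths is $[t^{-s}]$ of

$$t^{-2k}(1+t)^{d+k}\qquad\text{or}\qquad t^{-2k}(1+t/2)(1+t)^{d+k-1},$$

in the plain and the weighted case, respectively. By the Lindström–Gessel–Viennot theorem [7], the count of families is the determinant of these numbers. This settles the plain case.

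For the weighted case, let $h=t^2/(1+t)$. Since $1+h/4=(1+t/2)^2/(1+t)$, we have

$$t^{-2k}(1+t/2)(1+t)^{d+k-1}=(1+t)^{d-\frac12}\,h^{-k}\sqrt{1+h/4}=\sum_{r\ge0}\binom{1/2}{r}4^{-r}(1+t)^{d-\frac12}h^{-(k-r)}.$$

The terms with $r\ge k$ contain no negative powers of $t$. Hence the weighted path matrix arises from the plain matrix, with $d$ replaced by $d-\frac12$, by unitriangular row operations. $\square$

For $I\subseteq\{0,\dots,N-1\}$, let $S_\nu(I)=\{1,\dots,z_\nu\}\cup\{z_\nu+1+i:i\in I\}$, and let $I^c$ be the complement of $I$. We write $X_{I,J}$ for a submatrix of $X$, and $[n]$ for $\{0,\dots,n-1\}$.

For an upper unitriangular matrix $X$, define $X^*$ by $X^*_{ij}=(-1)^{i+j}(X^{-1})_{ij}$. Jacobi's identity for complementary minors, applied to the leading $N\times N$ block, reads

$$\det X_{I,J}=\det X^*_{J^c,I^c}.\tag{3.1}$$

Since $B_{ij}=\frac{(w+j)!}{(w+i)!}\frac1{(j-i)!}$, we have $B^*=B$.

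**Lemma 3.2.** *With $I$ and $J$ running over the $n$-element subsets of $[N]$,*

$$\operatorname{M}(H)=\sum_{I,J}R_{\delta_1}(S_1(I))\,\det B_{I,J}\;R_{\delta_2}(S_2(J^c)).\tag{3.2}$$

*Proof.* By (3.1), $\det B_{I,J}=\det B_{J^c,I^c}$. So both sides of (3.2) are unchanged when $H$ is reflected in a vertical line, and we may assume $n\le p$. Then $\ell_2$ meets the bottom side of $H$, at distance $m-n\ge0$ from its right end.

Given a tiling, let $J$ be the set of rows in which a lozenge straddles $\ell_2$. Removing these lozenges and cutting along $\ell_2$ leaves two dented regions.

Tilings of the right region correspond to families of non-intersecting right paths from the $m$ SE steps of the right zig-zag to the segments $S_2(J^c)$ of $\ell_2$. Thus $|J|=n$, and these tilings contribute $R_{\delta_2}(S_2(J^c))$.

Tilings of the left region correspond to families of $y$ non-intersecting left paths starting on the left zig-zag. Of these, $z_1$ end on the notch. The other $n$ meet $\ell_1$ in a set $I$ of rows, and end on the left sides of the dents. The portions up to $\ell_1$ contribute $R_{\delta_1}(S_1(I))$. A path from $\ell_1$ in row $i$ to the dent in row $j$ has $w+j$ steps, of which $j-i$ are SE steps. So the remaining portions contribute $\det B_{I,J}$, again by [7].

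Since the steps are monotone, all non-intersecting families with the stated endpoints stay inside the respective regions. No further constraint is therefore needed. $\square$

*Proof of Theorem 2.3.* The right side of (3.2) is a polynomial in $\delta_1$ and $\delta_2$. $\square$

The next lemma is essentially the case $q=1$ of Lai's ratio theorems [10, Theorems 1.3 and 1.4]; see also [6].

**Lemma 3.3.** *If $|I|=n$, then $R_{\delta_1}(S_1(I))=P_y(\delta_1)\det L_{[n],I}$.*

*Proof.* Let $\delta>-1$ be real, and consider

$$f_k(v)=[t^{2k}]\,(1+t)^{\delta/2+k}(1-vt)^{-\delta-1}=\sum_{s=0}^{2k}\frac{(\delta+1)_s}{s!}\binom{\delta/2+k}{2k-s}v^s .$$

Write this coefficient as a formal residue and substitute $t=-u/(1+u)$. The result is $[u^{2k}](1+u)^{\delta/2+k}(1+(1+v)u)^{-\delta-1}$, so $f_k(v)=f_k(-1-v)$. Therefore $f_k$ is a polynomial of degree $k$ in $v+v^2$, with leading coefficient $(\delta+1)_{2k}/(2k)!$.

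We have $[v^s](v+v^2)^k=\binom{k}{s-k}$, and constant terms do not affect the coefficients with $s\ge1$. Triangular row operations thus give

$$R_\delta(S)=\prod_{k=1}^y\frac{(\delta+2)_{2k-1}}{(2k)!}\;\prod_{s\in S}\frac{s!}{(\delta+2)_{s-1}}\;\det\left(\binom{k}{s_j-k}\right)_{1\le k,j\le y}.$$

By continuity this also holds for $\delta=-1$.

For $S=S_1(I)$ the last matrix is block triangular, with a unitriangular first block of size $z_1$. Now divide row $k$ by $k!/(\delta+2)_{k-1}$, and multiply column $s$ by $s!/(\delta+2)_{s-1}$. The first block remains unitriangular, the second becomes $L_{[n],I}$, and the prefactor becomes $P_y(\delta)$. $\square$

*Proof of Theorem 2.4.* Let $L'$ be the matrix $L$ with $z_2,e_2$ in place of $z_1,e_1$. It is a diagonal conjugate of the matrix $\bigl([v^s](v+v^2)^k\bigr)_{k,s>z_2}$. By Lagrange inversion, the $(k,s)$ entry of the inverse of the latter matrix is $(-1)^{s-k}\frac ks\binom{2s-k-1}{s-k}$. Restoring the diagonal factors gives $(L')^*=\Lambda$.

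By Lemma 3.3 and (3.1),

$$R_{\delta_2}(S_2(J^c))=P_m(\delta_2)\det L'_{[p],J^c}=P_m(\delta_2)\det\Lambda_{J,\{p,\dots,N-1\}}.$$

Insert this and Lemma 3.3 into (3.2), and apply the Cauchy–Binet formula twice. $\square$

## 4. The case of a narrow neck

From now on we write

$$c_\nu=w-z_\nu,\qquad e=e_2,\qquad \Delta=e_1-e_2,\qquad G=B\Lambda.$$

Define polynomials $\alpha_r(e)$ by the identity $(z_2+j+1)_{c_2}=\sum_{r=0}^{c_2}\alpha_r(e)\,(e+j)_r$ in the variable $j$.

**Lemma 4.1.** *We have*

$$G_{iq}=\frac{(z_2+q)!}{(w+i)!\,(e)_q}\sum_{r=0}^{c_2}\alpha_r(e)\,(e)_{i+r}\binom{e+z_2+2q+r}{q-i}.\tag{4.1}$$

*If $c_2\le1$ and $i\le q$, then*

$$G_{iq}=\frac{(w+q)!\,(e)_i}{(w+i)!\,(e)_q}\cdot\frac{(e+z_2+2q)!\,(e+w+2i)^{c_2}}{(q-i)!\,(e+w+q+i)!}.\tag{4.2}$$

*Proof.* By the definitions,

$$G_{iq}=\frac{(z_2+q)!}{(w+i)!\,(e)_q}\sum_{j=i}^q (z_2+j+1)_{c_2}\,\frac{(e)_j}{(j-i)!}\,\frac{(z_2+q+1)_{q-j}}{(q-j)!}.$$

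Expand the first factor of the summand, use $(e)_j(e+j)_r=(e)_{i+r}(e+i+r)_{j-i}$, and apply the Chu–Vandermonde sum. This gives (4.1), and also (4.2) for $c_2=0$.

For $c_2=1$ we have $\alpha_0=w-e$ and $\alpha_1=1$. Then (4.2) follows from

$$(w-e)(e+w+q+i)+(e+i)(e+w+2q)=(w+q)(e+w+2i).\qquad\square$$

**Lemma 4.2.** *If $c_1,c_2\le1$ and $\Delta=0$, then*

$$\Phi_{iq}=\frac{(w+q)!\,(e)_i}{(w+i)!\,(e)_q}\;[t^{q-i}]\,(1+2t)^{1-c_1}(1-t)^{c_2}(1+t)^{e+w+z_2+i+2q}.\tag{4.3}$$

*Proof.* The second fraction in (4.2) equals $[t^{q-i}](1-t)^{c_2}(1+t)^{e+z_2+2q}$. Also

$$L_{ij}=\frac{(w+j)!\,(e)_i}{(w+i)!\,(e)_j}\,[t^{j-i}](1+2t)^{1-c_1}(1+t)^{w+i}.$$

For $c_1=1$ this is the definition of $L$. For $c_1=0$ it follows from $\frac{k+r}{k}\binom kr=\binom kr+\binom{k-1}{r-1}$, with $k=w+i+1$ and $r=j-i$.

In $\sum_jL_{ij}G_{jq}$ the factorials depending on $j$ cancel, and what remains is the coefficient of a product of two polynomials. $\square$

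## 5. The proofs of Theorems 2.1 and 2.2

*Proof of Theorem 2.1.* Here $c_1=c_2=c$ and $T=e+w+z+1$. The coefficient in (4.3) equals

$$\frac{(T+i+2q-1)!}{(q-i)!\,(T+2i+q)!}\times\begin{cases}T+3q&\text{if }c=0,\\ T+3i&\text{if }c=1,\end{cases}$$

where $1/(q-i)!=0$ for $q<i$. Put $q=p+j$, and take the factors depending only on $i$ or only on $j$ out of the determinant in (2.2). We obtain

$$\operatorname{M}(H)=P_y(\delta)P_m(\delta)\,K_n(p,T)\prod_{i=0}^{n-1}\frac{(w+i+1)_p\,\bigl(T+3i+3(1-c)p\bigr)}{(e+i)_p},$$

where

$$K_n(p,T)=\det\left(\frac{\Gamma(T+2p+i+2j)}{\Gamma(p+j-i+1)\,\Gamma(T+p+2i+j+1)}\right)_{0\le i,j<n}.\tag{5.1}$$

This determinant is evaluated in Lemma 6.1, and (2.1) follows. $\square$

For the converse we need an arithmetic lemma. Call a rational function *split* if it is a quotient of products of polynomials of degree at most one with rational coefficients.

**Lemma 5.1.** *Let $f\in\mathbb Z[u,v]$. Suppose there is a constant $C$ such that, for all sufficiently large integers $u$ and $v$, the value $f(u,v)$ is non-zero and has no prime factor above $C(u+v)$. Then $f$ is split.*

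*Proof.* Suppose $f$ has an irreducible factor $f_0\in\mathbb Z[u,v]$ of total degree $r\ge2$. Then $f_0(u,au+b)$ is irreducible in $\mathbb Q[u,a,b]$ and has degree $r$ in $u$. By Hilbert's irreducibility theorem [12, Ch. 3], there are positive integers $a,b$ for which $g(u)=f_0(u,au+b)$ is irreducible in $\mathbb Q[u]$ and has degree $r$.

By hypothesis, the largest prime factor of $g(1)\cdots g(X)$ is $O(X)$. But for an irreducible integer polynomial of degree at least two, the ratio of this prime factor to $X$ tends to infinity (Nagell; see Erdős [5]). $\square$

*Proof of Theorem 2.2.* The families covered by Theorem 2.1 are round, by (2.1). Conversely, consider a round family. Its mirror image is also round. The numbers $c_1,c_2,\Delta$ are constant on the family, and $e$ is $2d_2$ plus a constant.

*Step 1. We have $c_1,c_2\le1$.*

Take $n=1$. Since $L_{0i}=0$ for $i>z_1+1$, formula (4.1) gives

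$$\Phi_{0p}=\frac{(z_2+p)!}{p!}\,\frac{(e+z_2+p+1)_p}{(e)_p}\,\rho(e,p),\tag{5.2}$$

where $\rho$ is a fixed rational function whose denominator is a product of linear polynomials. Apart from the numerator of $\rho$, all factors in (2.2) and (5.2) are products of integers of size $O(e+p)$. By Lemma 5.1, $\rho$ is split.

Fix a large $p$, and regard $\Phi_{0p}$ as a rational function of $e$. As $e\to\infty$, the entries of $L$ and $\Lambda$ on the $r$-th superdiagonal are $O(e^{-r})$. Keeping only $r\le1$, we get $\Phi_{0p}=B_{0p}\bigl(1+\kappa(p)/e+O(e^{-2})\bigr)$, where

$$\kappa(p)=\frac{(z_1+1)(z_1+2)\,p}{w+1}+\frac{p\,(z_2+p)(z_2+p+1)}{w+p}.$$

On the other hand, we can read off $\kappa(p)$ from (5.2). The quotient of shifted factorials contributes $p(z_2+p+1)$. Each linear factor of $\rho$ that involves $e$ is a multiple of some $e+\beta p+\gamma$, and contributes $\pm(\beta p+\gamma)$. Hence $\kappa$ is a polynomial in $p$.

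This forces $w\in\{0,z_2,z_2+1\}$. As $z_2\le w$, we get $c_2\le1$. Reflection gives $c_1\le1$.

*Step 2. We have $\Delta=0$.*

Put $k=z_1+1$, so that $k\in\{w,w+1\}$. By (4.2), the function $Q(e,p)=(e+w+p+1)_k\,\Phi_{0p}/G_{0p}$ equals

$$Q(e,p)=\sum_{i=0}^k a_i(e)\;p(p-1)\cdots(p-i+1)\;(e+w+p+i+1)_{k-i},\tag{5.3}$$

where

$$a_i(e)=\binom ki\frac{(k+1)_i}{(w+1)_i}\,\frac{(e)_i}{(e+\Delta)_i}\left(\frac{e+w+2i}{e+w}\right)^{c_2}.$$

As in Step 1, $Q$ is split. It is a polynomial of degree $k$ in $p$, with leading coefficient $A(e)=\sum_i a_i(e)$. So $A$ is split, and

$$Q(e,p)=A(e)\prod_{j=1}^k(p+\sigma_je+\beta_j)\tag{5.4}$$

for some rational numbers $\sigma_j,\beta_j$. All this holds for either sign of $\Delta$.

Suppose that $\Delta\ne0$. After a reflection we may assume $\Delta>0$. Then $a_i(0)=0$ for $i\ge1$ (note that $w\geq1$ if $c_2=1$). Hence $Q(0,p)=(w+p+1)_k$, and we may take $\beta_j=w+j$.

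Next, as $e\to\infty$,

$$e^{-k}Q(e,\xi e)\to\sum_{i=0}^k\binom ki\frac{(k+1)_i}{(w+1)_i}\xi^i(1+\xi)^{k-i}=\begin{cases}(1+2\xi)^k&\text{if }k=w,\\(1+2\xi)^{k-1}(1+3\xi)&\text{if }k=w+1.\end{cases}$$

Thus all the $\sigma_j$ equal $\frac12$, except that exactly one equals $\frac13$ when $k=w+1$.

At $p=0$ only the term $i=0$ of (5.3) survives, and at $p=-e-w-k$ only the term $i=k$ does. Computing the quotient of these two values from (5.4) and from (5.3), we get

$$\prod_{j=1}^k\frac{(1-\sigma_j)e+k-j}{\sigma_je+w+j}=\frac{(k+1)_k}{(w+1)_k}\,\frac{(e)_k\,(e+w+k)_k}{(e+\Delta)_k\,(e+w+1)_k}\left(\frac{e+w+2k}{e+w}\right)^{c_2}.\tag{5.5}$$

On the left, the zeros of the numerator are at least $-2w$, and those of the denominator are at most $-2w-2$. So the left side has $k$ poles in $(-\infty,-2w-2]$, counted with multiplicity. On the right, only the factor $(e+\Delta)_k$ of the denominator can vanish in this range. Therefore

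$$\text{the numbers }(w+j)/\sigma_j\text{ are }\Delta,\Delta+1,\dots,\Delta+k-1\text{ in some order.}\tag{5.6}$$

In particular, $\Delta\ge2$.

Suppose $k\ge2$. If $w=1$, then $k=2$, and the numbers in (5.6) are $6,6$ or $4,9$, which is impossible. If $w\ge2$, the right side of (5.5) vanishes at $e=-1$ and the left side does not.

Hence $k=1$, and (5.6) gives $(w,\Delta)=(0,3)$ or $(1,4)$. In the second case (5.5) also forces $c_2=0$. So $(z_1,w,z_2,\Delta)$ is $(0,0,0,3)$ or $(0,1,1,4)$.

We exclude these two by applying (5.3) to their mirror images. For $(0,0,0,-3)$ we find

$$(e-3)\,Q=(e-3)(e+1)+3p(e-1),$$

which is irreducible of degree two. For $(1,1,0,-4)$ we find

$$A(e)=\frac{6\,(e^3+e^2-2e+2)}{(e+1)(e-3)(e-4)},$$

and the cubic has no rational root. Neither function is split, a contradiction. So $\Delta=0$.

*Step 3. We have $c_1=c_2$.*

Otherwise, after a reflection, $c_1=1$ and $c_2=0$. Put $U=e+2w$. The coefficient in (4.3) is then $\binom{U+i+2q}{q-i}$.

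Take $n=2$. Up to products of integers of size $O(e+p)$, the determinant in (2.2) is

$$
\begin{aligned}
&\binom{U+2p}{p}\binom{U+2p+3}{p}-\binom{U+2p+2}{p+1}\binom{U+2p+1}{p-1}\\
&\qquad=\frac{(U+2p)!\,(U+2p+2)!}{p!\,(p+1)!\,(U+p+1)!\,(U+p+3)!}\,\Bigl((U+1)(U+3)+p\,(3U+5)\Bigr).
\end{aligned}
$$

The last factor is irreducible of degree two, which contradicts Lemma 5.1.

We have shown that $z_1=z_2\in\{w,w-1\}$. Together with $\Delta=0$, this gives $\delta_1=\delta_2$. $\square$

## 6. Evaluation of the determinant (5.1)

After reversing the order of the columns and applying the reflection formula for the gamma function, the following evaluation becomes one of Krattenthaler's [8]. We verify it by condensation.

**Lemma 6.1.** *As meromorphic functions of $p$ and $T$,*

$$K_n(p,T)=\prod_{i=0}^{n-1}\frac{i!}{\Gamma(p+i+1)}\,(T+2i)_i\,(T+3p+3n-3i-2)_i\,\frac{\Gamma(T+2p+2i)}{\Gamma(T+p+n+2i)}.\tag{6.1}$$

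*Proof.* The cases $n=0$ and $n=1$ are clear. In an entry of (5.1), increasing $j$ by one replaces $(p,T)$ by $(p+1,T)$, and increasing $i$ by one replaces it by $(p-1,T+3)$. The Desnanot–Jacobi identity therefore gives

$$K_{n+1}(p,T)K_{n-1}(p,T+3)+K_n(p+1,T)K_n(p-1,T+3)=K_n(p,T)K_n(p,T+3).$$

It suffices to show that the right side of (6.1), which is not identically zero, satisfies this recurrence.

Substitute it, and divide by $K_n(p,T)K_n(p,T+3)$. We list the contributions of the five factors of (6.1) in the order in which they occur, the last being $1/\Gamma(T+p+n+2i)$. All the products telescope. The first term becomes

$$\frac{n}{n+p}\cdot(T+2n)\cdot(T+n+3p)\cdot\frac1{T+2n+2p}\cdot\frac1{T+n+p},$$

and the second becomes

$$\frac{p}{n+p}\cdot1\cdot1\cdot\frac{T+2p}{T+2n+2p}\cdot\frac{T+3n+p}{T+n+p}.$$

Their sum is $1$, because

$$n(T+2n)(T+n+3p)+p(T+2p)(T+3n+p)=(n+p)(T+2n+2p)(T+n+p).$$

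Indeed, both sides equal $(n+p)T^2+3(n+p)^2T+2(n+p)^3$. Up to notation, this is the identity that ends the proof in [2, §6]. $\square$

## 7. Concluding remarks

Theorem 2.4 also shows why the widths $0$ and $1$ are special. Let $z_1=z_2=z$ and $\delta_1=\delta_2=\delta$, and let the width $c=w-z$ be arbitrary. Conjugate $L$, $B$ and $\Lambda$ by the diagonal matrix with entries $(w+1)_i$. Then $B$ becomes $\bigl(1/(j-i)!\bigr)$, while $e$ and $w$ enter the other two matrices only through the product $(e+i)_{j-i}(w+1+i)_{j-i}$. This product is symmetric in $e$ and $w+1$. Consequently

$$\frac{\operatorname{M}(H)}{P_y(\delta)P_m(\delta)\prod_{i=0}^{n-1}(w+i+1)_p}\quad\text{is invariant under }(\delta,c)\mapsto(c-1,\delta+1).$$

This exchange of depth and width resembles Byun's flipping of holes on three crossing lines [1]. It takes necks of width $1$ and $0$ to notches of depth zero, with plain and weighted zig-zags respectively. After forced lozenges are removed, these are the regions with non-interfering staircases of [3, Theorems 1.6 and 1.7]. So Theorem 2.4 reduces the two conjectures of [3] to a theorem of that same paper.

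Two questions remain open. First, Theorem 2.2 lets the depth vary, and we have not classified the individual notches for which $\operatorname{M}(H)$ has only prime factors of size $O(n+p)$. The depth zero examples just mentioned show that there are such notches with wide necks. Second, Lemma 3.1 explains the shift by $\frac12$ through row operations, and it does the same for the case $q=1$ of Lai's question on quartered hexagons [10, Remark 1.5]. We do not know a bijective explanation.
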